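\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Sufficiently connected PSC manifolds: a short proof]
{A short proof of the classification of sufficiently connected PSC
$4$- and $5$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Chodosh--Li--Liokumovich: a closed
manifold of dimension $n\in\{4,5\}$ with positive scalar curvature and
$(n-2)$-connected universal cover has a finite cover with the homotopy type of
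$S^n$ or of a connected sum of copies of $S^{n-1}\times S^1$. We replace the
slice-and-dice decomposition behind the original proof by a second use of the
linking argument, together with the contractibility of a Rips complex. The only
analytic ingredient is one standard lemma on closed $\mu$-bubbles.

The same argument proves the mapping version of the theorem. In particular, it
reproves that closed aspherical $4$- and $5$-manifolds carry no metric of
positive scalar curvature.
\end{abstract}

\maketitle

\section*{Introduction}

Up to finite covers, the closed manifolds of dimension two or three that carry
positive scalar curvature (PSC) form a short list: spheres, and connected sums
of copies of $S^2\times S^1$. Chodosh, Li and Liokumovich showed that the
analogous list is complete in dimensions four and five, up to homotopy, under a
connectivity hypothesis. The purpose of this paper is to give a simpler proof of
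their result.

\begin{theorem}[\cite{CLL}]\label{thm:main}
Let $N$ be a closed connected smooth manifold of dimension $n\in\{4,5\}$ with
$\pi_j(N)=0$ for $2\le j\le n-2$. If $N$ carries a PSC metric, then some finite
cover of $N$ has the homotopy type of $S^n$ or of a connected sum of copies of
$S^{n-1}\times S^1$.
\end{theorem}

The mapping version requires only a few more lines.

\begin{theorem}[\cite{CLL}]\label{thm:mapping}
Let $f:N\to X$ be a map of nonzero degree between closed connected oriented
smooth manifolds of dimension $n\in\{4,5\}$. If $N$ carries a PSC metric and
$\pi_j(X)=0$ for $2\le j\le n-2$, then some finite cover of $X$ has the homotopy
type of $S^n$ or of a connected sum of copies of $S^{n-1}\times S^1$.
\end{theorem}

The manifolds in this conclusion have free fundamental group and $H_n\neq0$, so
they are not aspherical. Thus we also recover the following, which for $N=X$ is
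the theorem of Chodosh--Li \cite{CL} and Gromov \cite{Gromov5}.

\begin{corollary}
A closed oriented PSC manifold of dimension $4$ or $5$ has no map of nonzero
degree to a closed oriented aspherical manifold of the same dimension.
\end{corollary}

\subsection*{Bottleneck bounds}

We say that a complete connected Riemannian manifold has the
\emph{$\delta$-bottleneck property} if, for every minimizing geodesic segment
$\eta$ and every $p\in\eta$, each path joining the endpoints of $\eta$ contains
a point at distance $\le\delta$ from $p$. This is a form of Manning's criterion
for being quasi-isometric to a tree \cite{Manning}. Theorems \ref{thm:main} and
\ref{thm:mapping} will be deduced from the next statement, which takes the place
of the Urysohn width bound in \cite{CLL}.

\begin{theorem}\label{thm:bottleneck}
Let $X$ be a closed connected Riemannian manifold of dimension $n\in\{4,5\}$
whose universal cover $\tilde X$ is $(n-2)$-connected. Suppose that there is a
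smooth proper $1$-Lipschitz map $F:M\to\tilde X$ of nonzero degree, where $M$ is
an oriented Riemannian $n$-manifold with scalar curvature $\ge5$. Then
$\tilde X$ has the $\delta$-bottleneck property for some $\delta$.
\end{theorem}

If the conclusion fails, then $\tilde X$ contains a loop with four sides, whose
opposite sides are far apart. Two successive $\mu$-bubbles produce a closed
manifold $Y^{n-2}$ of positive weighted scalar curvature that links the loop
from a great distance. To reach a contradiction, one must fill $Y$ in a bounded
neighborhood. When $n=5$ this is the hard step, because $Y$ is then a
$3$-manifold with no diameter bound.

Our observation is that \emph{the linking argument can be run a second time, in
the universal cover of $Y$}. There it would end with a closed curve of positive
weighted scalar curvature, and no such curve exists. So $\tilde Y$ has the
bottleneck property with a universal constant. It follows that $\pi_1(Y)$ is
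virtually free, and that a Rips complex of $\tilde Y$ at a universal scale is
contractible. Together, these facts show that a finite cover of $Y$ bounds in a
complex made of cells of universally bounded size. Mapping that complex to
$\tilde X$ gives the filling.

\subsection*{Remarks on earlier work}

The proof in \cite{CLL} takes its filling estimate from \cite{CL}. That estimate
uses Plateau's problem, $\mu$-bubbles with and without free boundary, and
diameter bounds for stable surfaces. These are combined in the slice-and-dice
procedure, which cuts $Y$ into small pieces with controlled overlaps. Gromov
\cite[\S\S4, 6]{Gromov5} instead bounds the Urysohn $1$-width of $Y$, and a
version of the proof of Theorem \ref{thm:main} along his lines appears in
\cite{GromovFour}. In our argument $Y$ is never cut into pieces, and no free
boundary problem, diameter bound for surfaces or width bound for $Y$ is needed.
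In particular we avoid the question whether the $1$-width of a universal cover
controls that of the base, which is studied in \cite{ABG,ABP}.

Much more general results have recently appeared in preprint form: rational
inessentiality \cite{OAI1} and codimension two width bounds \cite{OAI2} for PSC
manifolds of all dimensions, and a width bound for $3$-manifolds under a
spectral hypothesis \cite{OAI3}. The proofs in \cite{OAI1,OAI2} involve new
nonlinear elliptic deformations of the metric and singular minimal
hypersurfaces. We use none of these results.

The contribution of this paper is the proof of the filling estimate,
Proposition \ref{prop:filling}. The other steps are streamlined forms of known
arguments. In particular, the overall plan of linking, filling and counting ends
is that of \cite{CL,Gromov5,CLL}, and the use of four-sided loops is Gromov's
\cite{Gromov5,GromovFour}. Further credits are given where each step occurs. We
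prove all of these steps. Apart from textbook material, we quote only the
regularity of minimizing boundaries in low dimensions and the structure theory
of finitely presented groups due to Stallings, Dunwoody and Serre.

\subsection*{Organization of the paper}

Section \ref{sec:bubbles} contains the lemma on $\mu$-bubbles, and Section
\ref{sec:linking} the linking argument. Section \ref{sec:topology} passes from
bottlenecks to the fundamental group and the homotopy type. The filling estimate
and Theorems \ref{thm:bottleneck} and \ref{thm:main} are proved in Section
\ref{sec:filling}, and Theorem \ref{thm:mapping} in Section \ref{sec:mapping}.

Throughout, $B_L(E)$ is the open $L$-neighborhood of a set $E$, and covers and
submanifolds carry their induced Riemannian metrics. Manifolds are allowed to be
disconnected unless we say otherwise; Lipschitz bounds then refer to each
component.

\section{Weighted $\mu$-bubbles}\label{sec:bubbles}

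For a smooth function $\psi$ on a Riemannian manifold $M$ with scalar curvature
$R$, the \emph{weighted scalar curvature} is
\[
R_\psi=R-2\Delta\psi-|\nabla\psi|^2 .
\]
We write $R^*(M)\ge\sigma$ if $R_\psi\ge\sigma$ everywhere for some $\psi$. This
condition follows from $R\geq\sigma$, and it passes to covers and to products
with $\RR$. Note that
\begin{equation}\label{eq:circle}
\text{no circle satisfies } R^*\ge1,
\end{equation}
since on a circle $R_\psi=-2\psi''\le0$ at a minimum point of $\psi$.

The following is Gromov's $\mu$-bubble form \cite{GromovFour} of the
Schoen--Yau descent \cite{SY}; see also \cite{Zhu} and \cite[\S3]{CL}. The
quantity $R_\psi$, which is Perelman's, is used in the same way in
\cite{BiZhu,Bi}.

\begin{lemma}\label{lem:bubble}
Let $M$ be a Riemannian manifold with $2\le\dim M\le5$ and $R^*(M)\ge\sigma$.
Let $\rho:M\to[0,\infty)$ be proper and $1$-Lipschitz, and let $a>0$. Then there
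is a compact region $\Omega$ with smooth, possibly empty, boundary such that
\[
\{\rho\le a\}\subset\operatorname{int}\Omega,\qquad
\Omega\subset\{\rho<a+8\},\qquad R^*(\partial\Omega)\ge\sigma-1 .
\]
\end{lemma}

\begin{proof}
Fix $\psi$ with $R_\psi\ge\sigma$. Smoothing $\frac9{10}(\rho-a-4)$ and adding a
small constant, we obtain a smooth function $t$ with $|\nabla t|\le1$ and with
$\pm\pi$ as regular values, such that $t<-\pi$ on $\{\rho\le a\}$ and $t>\pi$ on
$\{\rho\ge a+8\}$. On the relatively compact set $U=\{|t|<\pi\}$ put
$h=-\tan(t/2)$, so that
\begin{equation}\label{eq:h}
h^2-2|\nabla h|\ge-1 .
\end{equation}
Let $\Omega_0=\{t<0\}$. Among sets of finite perimeter with
$\Omega\triangle\Omega_0\Subset U$, we minimize
\[
\cA(\Omega)=\int_{\partial^*\Omega}e^\psi
-\int_U(\chi_\Omega-\chi_{\Omega_0})\,h\,e^\psi .
\]

To see that a minimizer exists, put $\xi=\nabla t/|\nabla t|$ near
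$\{|t|=\pi\}$. As $h$ blows up there, we can choose $b\in(0,\pi)$ so that
$\Div(e^\psi\xi)-he^\psi$ is negative on $\{-\pi<t\le-b\}$ and positive on
$\{b\le t<\pi\}$. Apply the divergence theorem to $e^\psi\xi$ on
$\{t<-b\}\setminus\Omega$ and on $\Omega\cap\{t>b\}$. It shows that $\cA$ does
not increase when the first set is added to $\Omega$ and the second is removed.
So a minimizing sequence may be taken to agree with $\Omega_0$ outside the
compact set $\{|t|\le b\}$, on which $h$ is bounded, and BV compactness gives a
minimizer $\Omega$. In dimensions at most $7$, a minimizer of such a functional
has smooth boundary (\cite{Tam}; cf.\ \cite[Proposition 12]{CL}). We take
$\Omega$ to be closed. The two inclusions then hold by the choice of $t$.

Let $\Sigma=\partial\Omega$ have outward unit normal $\nu$, second fundamental
form $A$ and mean curvature $H$. The first variation gives
$H+\partial_\nu\psi=h$. The second variation says that the operator
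\begin{gather*}
Ju=-\Delta_\Sigma u-\langle\nabla_\Sigma\psi,\nabla_\Sigma u\rangle-qu,\\
q=|A|^2+\Ric(\nu,\nu)-\nabla^2\psi(\nu,\nu)+\partial_\nu h,
\end{gather*}
is nonnegative on $L^2(\Sigma,e^\psi)$. Taking a positive first eigenfunction on
each component, we obtain a smooth function $w$ with $Je^w\ge0$, that is,
\[
-2\Delta_\Sigma w-2\langle\nabla_\Sigma\psi,\nabla_\Sigma w\rangle
-|\nabla_\Sigma w|^2\ge2q+|\nabla_\Sigma w|^2 .
\]
The Gauss equation $R_\Sigma=R-2\Ric(\nu,\nu)+H^2-|A|^2$ and the identity
$\Delta\psi=\Delta_\Sigma\psi+H\partial_\nu\psi+\nabla^2\psi(\nu,\nu)$ give
\[
R_\Sigma-2\Delta_\Sigma\psi-|\nabla_\Sigma\psi|^2
=R_\psi+(H+\partial_\nu\psi)^2+|A|^2+2\partial_\nu h-2q .
\]
Add the last two displays. The left side is the weighted scalar curvature of
$\Sigma$ for the weight $\psi+w$. The right side is at least
$R_\psi+h^2+2\partial_\nu h$, which is at least $\sigma-1$ by \eqref{eq:h}.
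\end{proof}

\section{Bottlenecks versus linking}\label{sec:linking}

The next proposition will be applied both to $\tilde X$ and to $\tilde Y$. It is
a variant of the codimension two arguments in \cite[\S\S3--4]{Gromov5} and
\cite{GromovFour}; compare also \cite[\S2]{CLL}.

\begin{proposition}\label{prop:linking}
Let $3\le m\le5$ and let $Z^m$ be a complete simply connected Riemannian
manifold. Let $F:M^m\to Z$ be a smooth proper $1$-Lipschitz map of nonzero
degree, where $M$ is oriented and $R^*(M)\ge\sigma$. Suppose that $a>0$ and that
$Z$ does not have the $(3a+12)$-bottleneck property. Then there is a nonempty
closed connected oriented submanifold $Y^{m-2}\subset M$ with
$R^*(Y)\ge\sigma-2$ and
\[
F_*[Y]\ne0\quad\text{in }H_{m-2}\big(B_a(F(Y));\QQ\big).
\]
\end{proposition}

\begin{proof}
There are a minimizing segment $\eta$, a point $p\in\eta$ and a path $\gamma_3$
joining the endpoints of $\eta$ with $d(p,\gamma_3)>3a+12$. Let $\gamma_1$ be
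the subsegment of $\eta$ of length $2a+8$ centered at $p$, and let
$\gamma_2,\gamma_4$ be the two remaining pieces of $\eta$. Suitably oriented,
these paths form a loop $\gamma=\gamma_1*\gamma_2*\gamma_3*\gamma_4$, and
\[
d(\gamma_1,\gamma_3)\ge2a+8,\qquad d(\gamma_2,\gamma_4)=2a+8 .
\]
The functions $\rho_i=d(F(\cdot),\gamma_i)$ on $M$ are therefore proper and
$1$-Lipschitz, with $\rho_1+\rho_3\ge2a+8$ and $\rho_2+\rho_4\ge2a+8$.

Apply Lemma \ref{lem:bubble} to $M$ and $\rho_1$, obtaining $\Omega_1$ with
boundary $\Sigma$. Apply it again to $\Sigma$ and $\rho_2|_\Sigma$, obtaining
$\Omega_2\subset\Sigma$ with boundary $Y'$. Then $R^*(Y')\ge\sigma-2$, and
\begin{equation}\label{eq:sides}
\begin{aligned}
\rho_1&>a\ \text{ on } M\setminus\operatorname{int}\Omega_1, &\qquad
\rho_3&>a\ \text{ on }\Omega_1,\\
\rho_2&>a\ \text{ on }\Sigma\setminus\operatorname{int}\Omega_2, &\qquad
\rho_4&>a\ \text{ on }\Omega_2 .
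\end{aligned}
\end{equation}
In particular, all four functions exceed $a$ on $Y'$, so $B_a(F(Y'))$ is
disjoint from $\gamma$.

As $Z$ is simply connected, $\gamma=\partial D$ for a $2$-chain $D$. Algebraic
intersection with $D$ defines a homomorphism
$H_{m-2}(Z\setminus\gamma;\QQ)\to\QQ$. Orient $\Sigma$ and $Y'$ as boundaries.
Up to signs,
\[
F_*Y'\cdot D=F_*\Omega_2\cdot\gamma=F_*\Omega_2\cdot\gamma_2
=F_*\Sigma\cdot\gamma_2=F_*\Omega_1\cdot\partial\gamma_2=\deg F .
\]
The first and fourth equalities are instances of
$\partial c\cdot c'=\pm c\cdot\partial c'$. The others follow from
\eqref{eq:sides}. For the second, $F(\Omega_2)$ misses $\gamma_1$, $\gamma_3$
and $\gamma_4$. For the third,
$F(\Sigma\setminus\operatorname{int}\Omega_2)$ misses $\gamma_2$. For the last,
one endpoint of $\gamma_2$ lies on $\gamma_1$, so its whole preimage is interior
to $\Omega_1$; the other lies on $\gamma_3$, so its preimage misses $\Omega_1$.

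Hence some component $Y$ of $Y'$ has $F_*Y\cdot D\ne0$. Its class is nonzero in
the rational homology of $Z\setminus\gamma$, and so also in that of the subset
$B_a(F(Y))$.
\end{proof}

In low dimensions the conclusion is impossible. This gives a form of the
estimates of Gromov--Lawson \cite[\S10]{GL}.

\begin{corollary}\label{cor:low}
Let $Y$ be a closed connected Riemannian manifold of dimension $2$ or $3$ with
$R^*(Y)\ge3$. Then $\tilde Y$ has the $15$-bottleneck property.
\end{corollary}

\begin{proof}
Let $Z=\tilde Y$ if $\dim Y=3$, and $Z=\tilde Y\times\RR$ if $\dim Y=2$. In both
cases $\tilde Y$ embeds in $Z$ preserving distances, so it suffices to prove the
property for $Z$. If it failed, Proposition \ref{prop:linking} with $a=1$ and
$F=\mathrm{id}_Z$ would give a circle with $R^*\ge1$, contrary to
\eqref{eq:circle}.
\end{proof}

\section{From bottlenecks to homotopy type}\label{sec:topology}

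The first lemma of this section will also be applied to both $X$ and $Y$. It is
well known, and we count ends as in \cite{RW} and \cite[\S3]{CLL}. We quote two
facts from group theory.
\begin{itemize}
\item Every finitely presented group is the fundamental group of a finite graph
of groups whose edge groups are finite and whose vertex groups are finitely
generated and either finite or one-ended (Stallings' theorem and Dunwoody's
accessibility theorem \cite{Dunwoody}).
\item The fundamental group of a finite graph of finite groups is virtually
free, that is, it has a free subgroup of finite index
\cite[II.2.6, Proposition 11]{Serre}.
\end{itemize}

\begin{lemma}\label{lem:free}
Let $X$ be a closed connected Riemannian manifold. If $\tilde X$ has the
$\delta$-bottleneck property for some $\delta$, then $\pi_1(X)$ is virtually
free.
\end{lemma}

\begin{proof}
By the facts above, it suffices to rule out a finitely generated one-ended
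subgroup $G\subset\pi_1(X)$. Let $C$ be a locally finite Cayley graph of such a
$G$, and let $\iota:C\to\tilde X$ be a continuous $G$-equivariant map. It is
proper, because $G$ acts properly on $\tilde X$ and cocompactly on $C$.

Choose $x_i,y_i\in C$ with $d(\iota(x_i),\iota(y_i))\to\infty$, and let $p_i$ be
the midpoint of a minimizing segment from $\iota(x_i)$ to $\iota(y_i)$. Since
$\iota(C)$ is path connected, $d(p_i,\iota(C))\le\delta$. After translating by
elements of $G$, we may thus assume that all $p_i$ lie in one compact set $K$.
Then $x_i$ and $y_i$ diverge in $C$. As $C$ has one end, for large $i$ they are
joined by a path avoiding the bounded set $\iota^{-1}(B_{\delta+1}(K))$. The
image of this path violates the bottleneck property at $p_i$.
\end{proof}

The second lemma is due to Gadgil--Seshadri \cite{GS}. We include a short proof.

\begin{lemma}\label{lem:type}
Let $X$ be a closed connected orientable manifold of dimension $n\ge4$. Suppose
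that $\Gamma=\pi_1(X)$ is free of rank $\ell$ and that $\tilde X$ is
$(n-2)$-connected. Then $X$ is homotopy equivalent to $S^n$ if $\ell=0$, and to
$W=\#_\ell(S^{n-1}\times S^1)$ if $\ell\ge1$.
\end{lemma}

\begin{proof}
If $\ell=0$, Poincar\'e duality shows that $X$ is a simply connected homology
sphere, hence a homotopy sphere. Let $\ell\ge1$ and identify $\pi_1(W)$ with
$\Gamma$. Up to homotopy, $W$ is obtained from
$W_0=\bigvee_\ell(S^1\vee S^{n-1})$ by attaching one $n$-cell, so $\tilde W$ is
also $(n-2)$-connected. The Hurewicz theorem and Poincar\'e duality give
isomorphisms of $\ZZ\Gamma$-modules
\[
\pi_{n-1}(X)\cong H_{n-1}(\tilde X)\cong H^1(X;\ZZ\Gamma)
\cong H^1(\Gamma;\ZZ\Gamma),
\]
and the same holds for $W$. So there is a module isomorphism
$\theta:\pi_{n-1}(W)\to\pi_{n-1}(X)$.

Define $u:W_0\to X$ so that it induces the identity of $\Gamma$ and sends each
$(n-1)$-sphere to a representative of the $\theta$-image of its class. These
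spheres generate the module $\pi_{n-1}(W_0)$. Hence on this module $u_*$ is the
surjection onto $\pi_{n-1}(W)$ followed by $\theta$. Consequently $u$ kills the
attaching map of the $n$-cell, and extends to a map $W\to X$ inducing $\theta$.
Both universal covers are noncompact $n$-manifolds, so their reduced homology is
concentrated in degree $n-1$. By Whitehead's theorem, the extension is a
homotopy equivalence.
\end{proof}

\section{Filling by Rips complexes}\label{sec:filling}

We now come to the main step.

\begin{proposition}\label{prop:filling}
Let $k\in\{2,3\}$, and let $X$ be a closed connected Riemannian manifold whose
universal cover is $k$-connected. There is $L>0$, depending only on $X$ and its
metric, with the following property. If $Y^k$ is a closed connected oriented
Riemannian manifold with $R^*(Y)\ge3$ and $\phi:Y\to\tilde X$ is $1$-Lipschitz,
then
\[
\phi_*[Y]=0\quad\text{in }H_k\big(B_L(\phi(Y));\QQ\big).
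\]
\end{proposition}

Before proving it, we note that it gives Theorems \ref{thm:bottleneck} and
\ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:bottleneck}]
Take $L$ from Proposition \ref{prop:filling} with $k=n-2$. If $\tilde X$ did not
have the $(3L+12)$-bottleneck property, Proposition \ref{prop:linking} with
$a=L$ and $\sigma=5$ would give a manifold $Y$ for which $\phi=F|_Y$ contradicts
Proposition \ref{prop:filling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Scale the metric so that $R\ge5$, and apply Theorem \ref{thm:bottleneck} to the
identity map of $\tilde N$. By Lemma \ref{lem:free}, a finite cover of $N$ has
free fundamental group. Passing to a double cover if necessary, we may take it
to be orientable, and Lemma \ref{lem:type} applies.
\end{proof}

The proof of Proposition \ref{prop:filling} uses Rips' contractibility lemma
\cite[III.$\Gamma$.3.23]{BH}, whose proof we recall in the case we need. For the
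general relation between Rips complexes, hyperbolicity and filling radius, see
\cite{LMO}.

\begin{lemma}\label{lem:rips}
Let $Z$ have the $15$-bottleneck property, and let $V\subset Z$ be a set such
that every point of $Z$ is at distance $\le1$ from a point of $V$. Then the
simplicial complex $P$ whose simplices are the finite subsets of $V$ of diameter
$\le62$ is contractible.
\end{lemma}

\begin{proof}
It suffices to contract each finite subcomplex $K$ within $P$. Fix $o\in V$, and
let $v$ be a vertex of $K$ farthest from $o$. If $d(v,o)\le31$, then $K$ lies in
a simplex of $P$. Otherwise, let $p$ be the point with $d(v,p)=31$ on a
minimizing segment $[v,o]$, and choose $v'\in V$ with $d(p,v')\le1$.

Let $w$ be a vertex of $K$ with $d(v,w)\le62$. By the bottleneck property, there
is a point $x\in[v,w]\cup[w,o]$ with $d(p,x)\le15$. We have
\begin{align*}
d(w,x)&=d(w,v)-d(v,x)\le62-(31-15)=46
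&&\text{if }x\in[v,w],\\
d(w,x)&=d(w,o)-d(x,o)\le d(v,o)-(d(p,o)-15)=46
&&\text{if }x\in[w,o].
\end{align*}
So $d(w,v')\le46+15+1=62$. Thus every simplex of $K$ containing $v$ spans a
simplex of $P$ together with $v'$, and sliding $v$ to $v'$ is a homotopy of $K$
in $P$. It lowers the sum of the distances from the vertices to $o$ by at least
$30$. After finitely many such moves we reach the first case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:filling}]
\emph{Choice of $L$.} For every $s>0$ there is $\Lambda(s)\ge s$ such that each
map $S^j\to\tilde X$, $1\le j\le k$, with image of diameter $\le s$ extends to a
map of the ball with image of diameter $\le\Lambda(s)$. Indeed, lift a
triangulation of $X$. After a deck transformation, the image lies in a finite
subcomplex $K$ depending only on $s$, and the map is homotopic within $K$ into
the $k$-skeleton $K^{(k)}$. Since $\tilde X$ is $k$-connected, the inclusion
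$K^{(k)}\to\tilde X$ is null-homotopic, and one fixed null-homotopy has compact
image. This gives $\Lambda(s)$. Now set
\[
s_1=62,\qquad s_{j+1}=\Lambda(2s_j)\quad(1\le j\le k),\qquad L=s_{k+1}+1 .
\]

\emph{A complex in which $Y$ bounds.} By Corollary \ref{cor:low}, $\tilde Y$ has
the $15$-bottleneck property. By Lemma \ref{lem:free}, $\pi_1(Y)$ is then
virtually free. Passing to a finite cover of $Y$ preserves the hypotheses and
the set $\phi(Y)$, and multiplies $\phi_*[Y]$ by a positive integer. So we may
assume that $\Gamma=\pi_1(Y)$ is free.

Triangulate $Y$ so finely that the lifted simplices in $\tilde Y$ have diameter
$\le1$. Let $V\subset\tilde Y$ be the set of vertices and $P$ the contractible
complex of Lemma \ref{lem:rips}. The triangulated manifold $\tilde Y$ is a
$\Gamma$-invariant subcomplex of $P$. Since $\Gamma$ acts freely on $V$, the
stabilizer of a simplex of $P$ is finite, and hence trivial because $\Gamma$ is
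free. Therefore $P/\Gamma$ is a CW complex that contains $Y$ as a subcomplex and
is a $K(\Gamma,1)$. It is homotopy equivalent to a graph, so
$H_k(P/\Gamma)=0$. It follows that $[Y]$ vanishes in the homology of the
$(k+1)$-skeleton $Q=P^{(k+1)}/\Gamma$.

\emph{Mapping the complex to $\tilde X$.} This is the usual extension over
skeleta; cf.\ \cite[4.F]{Gromov5}. Regard $\phi$ as a $\Gamma$-invariant
$1$-Lipschitz map $\tilde Y\to\tilde X$. We extend it to a $\Gamma$-invariant
map on $P^{(k+1)}$ under which every $j$-simplex, $j\geq1$, has image of
diameter $\le s_j$. The simplices of $\tilde Y$ already satisfy this bound. The
others are treated in order of dimension, one in each orbit. An edge is sent to
a minimizing segment, which has length $\le62$. The boundary of a
$(j+1)$-simplex, $1\le j\le k$, has image of diameter $\le2s_j$, because any two
facets meet. So the map extends over this simplex with image of diameter
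$\le s_{j+1}$.

We obtain a map $Q\to\tilde X$ extending $\phi$. Every vertex is sent into
$\phi(Y)$, so the image lies in $B_L(\phi(Y))$. As $[Y]$ vanishes in $H_k(Q)$,
the proposition follows.
\end{proof}

\begin{remark}
The cover of $Y$ chosen above may have arbitrarily large degree. This does not
affect $L$, because the scale $62$ is determined by $\tilde Y$, which is
unchanged by passing to a cover.
\end{remark}

\section{The mapping version}\label{sec:mapping}

It remains to lift a map of nonzero degree to a proper map into $\tilde X$.
Since Theorem \ref{thm:bottleneck} allows $M$ to be disconnected, the pullback
cover will do.

\begin{proof}[Proof of Theorem \ref{thm:mapping}]
After a homotopy, $f$ is smooth. Scale the metric on $N$ so that $R\ge5$, and
choose a metric on $X$ small enough that $f$ is $1$-Lipschitz. Let
$\pi:\tilde X\to X$ be the universal cover, and put
\[
M=\{(x,z)\in N\times\tilde X: f(x)=\pi(z)\},\qquad F(x,z)=z .
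\]
The first projection $M\to N$ is a covering map, and we lift the metric and the
orientation of $N$ along it. Then $F$ is $1$-Lipschitz. It is proper, because
$F^{-1}(K)$ is a closed subset of $N\times K$ for every compact $K$. The
covering map takes $F^{-1}(z)$ bijectively to $f^{-1}(\pi(z))$ and preserves
local degrees, so $\deg F=\deg f\ne0$.

By Theorem \ref{thm:bottleneck} and Lemma \ref{lem:free}, a finite cover of $X$
has free fundamental group. Lemma \ref{lem:type} identifies its homotopy type.
\end{proof}

\end{document}
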